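# DIVIDEND RATE CONSTRAINTS AND ARBITRARY BUSINESS ACTIVITIES: AN EXACT CRITERION FOR THRESHOLD POLICIES

Claude

*Autonomous unpublished manuscript*

We consider a corporation that chooses among an arbitrary compact family of business activities and pays dividends at a bounded rate. Profit, risk and the dividend bound may all depend on the reserve, without concavity, monotonicity or smoothness. We construct the optimal return function and give a sharp bound on the number of dividend bands. The main result is a necessary and sufficient condition, on the best available profit rate and the dividend bound, for a threshold policy to be optimal whatever the risks are. When the data do not depend on the reserve, we solve the problem by quadrature and determine exactly which activities are redundant.

*AMS subject classifications.* 91B70, 93E20.

*Key words and phrases.* Dividend distribution, business constraints, threshold policy, band policy, HJB equation.

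**1. Introduction.** In the basic diffusion model with a bounded dividend rate [2, 9], the optimal policy is of threshold type: nothing is paid below a certain reserve level, and the maximal rate is paid above it. Højgaard and Taksar [8] allowed the company to scale its profit and risk as well. Choulli, Taksar and Zhou [3] added a debt rate and confined the scale $a$ to an interval $[\alpha,\beta]$, with drift $a\mu_0-\delta$ and volatility $a\sigma_0$. They solved this problem explicitly, case by case, and found that some activities may never be used.

Later work extended the threshold theorem for a company with a single activity. Zhu [15] treated reserve-dependent coefficients with a constant bound. Renaud and Simard [14] and Locas and Renaud [11] treated linear and concave bounds for Brownian motion with drift. Guérin, Mata, Renaud and Roch [6] combined the two directions. They assume a concave drift that is positive at zero and has slope below the discount rate, a Lipschitz volatility, and a nondecreasing concave bound. Ekström, Mata and Saarinen [4] give conditions for a related harvesting problem in terms of the scale and speed of the fully harvested process. On the negative side, Gao, Wang, Wu and Zhou [5] show that thresholds can fail when the coefficients jump at one level, and give optimality tests for that two-regime model.

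In this article the activities form any compact set, and the dividend bound $M(x)$ is any positive, locally bounded Borel function. Let $m(x)$ be the largest profit rate available at reserve $x$, and let $\gamma$ be the discount rate. We show that the number of dividend bands exceeds the number of valleys of a truncation of $m(x)-\gamma x$ by at most one (Theorem 4.1). This contains the threshold statements of [3] and [6], and removes concavity and monotonicity of the bound from [6, 11].

We then determine exactly the pairs $(m,M)$ for which a threshold is optimal for all volatilities (Theorem 4.2). For a constant bound the criterion is in closed form. To our knowledge, no such converse was available. Finally, the explicit solution of [3] is extended to every reserve-independent family of activities, in a single formula (Theorem 3.4).

Several ideas come from earlier work. Unimodality of $m(x)-\gamma x$ is a familiar sufficient condition when dividend rates are unrestricted; see Alvarez and Virtanen [1]. Counting the crossings of the marginal value was used for ergodic harvesting by Hening, Nguyen, Ungureanu and Wong [7]. The selection of efficient activities from a finite list goes back to Radner and Shepp [13], and the ratio of drift to variance to Pestien and Sudderth [12].

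Section 2 contains the model and a verification theorem. Section 3 solves the Hamilton–Jacobi–Bellman (HJB) equation. Section 4 describes the optimal policies and proves the criterion, and Section 5 interprets the results.

**2. Mathematical model.** Let $A$ be a compact metric space of activities. The functions $\mu(x,a)$ and $\sigma(x,a)>0$ are Borel in $x\ge0$ and continuous in $a\in A$. The bound $M(x)\geq 0$ is Borel and positive for $x>0$. Fix $\gamma>0$ and $\bar M\in(0,\infty]$ with $M\le\bar M$, and put
$$m(x)=\max_{a\in A}\mu(x,a).$$
We assume the following throughout.

(A1) The functions $\mu,\sigma,1/\sigma,M$ are bounded for bounded $x$, and $m$ is right-continuous.

(A2) $m(x)\le K+\rho x$ and $\sigma(x,a)\le K'(1+x)$ for positive constants $K,K',\rho$. If $\bar M=\infty$, then $\rho<\gamma$.

A policy $\pi$ consists of a filtered probability space with a Brownian motion $W$, progressively measurable controls $a_t\in A$ and $c_t\in[0,M(R_t)]$, and a continuous adapted process $R$ satisfying
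$$dR_t=(\mu(R_t,a_t)-c_t)\,dt+\sigma(R_t,a_t)\,dW_t,\qquad R_0=x,\tag{2.1}$$
up to the bankruptcy time $\tau=\inf\{t:R_t=0\}$. The performance functional and the optimal return function are
$$J_x(\pi)=E\int_0^\tau e^{-\gamma t}c_t\,dt,\qquad v(x)=\sup_\pi J_x(\pi).\tag{2.2}$$
The HJB equation is
$$\max_{a\in A}\{\tfrac12\sigma^2(x,a)V''+\mu(x,a)V'\}-\gamma V+M(x)(1-V')^+=0.\tag{2.3}$$
A *solution* is a $C^1$ function with locally Lipschitz derivative that satisfies (2.3) almost everywhere. We choose the version of $V''$ for which (2.3) holds everywhere. Put
$$\bar w(x)=\bar M/\gamma\quad\text{if }\bar M<\infty,\qquad \bar w(x)=x+K/\gamma\quad\text{if }\bar M=\infty .$$

PROPOSITION 2.1. *Let $\tau_n$ be the hitting time of $n>x$. Under any policy,*
$$\bar w(n)\,E[e^{-\gamma\tau_n};\tau_n<\tau]\to0\qquad\text{as }n\to\infty.$$

PROOF. Choose $p>0$ with $\frac12K'^2p(p-1)^++p\rho<\gamma$. If $\bar M=\infty$, we can and do take $p>1$. Let $\Lambda(x)=(1+x)^p+C$. For large $C$, Itô's formula and (A2) show that $e^{-\gamma t}\Lambda(R_t)$, stopped at $\tau\wedge\tau_n$, is a supermartingale. The expectation is therefore at most $\Lambda(x)/\Lambda(n)$, and $\bar w(n)/\Lambda(n)\to0$. □

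Borel feedback controls $a(x)$ and $0\le c(x)\le M(x)$ always define a policy. Indeed, a one-dimensional equation with locally bounded Borel drift, and Borel volatility locally bounded away from $0$ and $\infty$, has a weak solution up to explosion [10, Theorem 5.5.15]. The estimate just proved excludes explosion before $\tau$.

THEOREM 2.2. *Let $V$ solve (2.3), with $V(0)=0$ and $V/\bar w$ bounded. Put*
$$\Delta(x,a,c)=\gamma V-\tfrac12\sigma^2(x,a)V''-(\mu(x,a)-c)V'-c .$$
*Then $V=v$, and a policy is optimal if and only if $\Delta(R_t,a_t,c_t)=0$ for $dt\otimes dP$-almost every $t<\tau$.*

*In particular, let $a^*(x)$ be a Borel maximizer in (2.3), and let $B$ be a Borel set with $\{V'<1\}\subset B\subset\{V'\le1\}$. Then the feedback $(a^*,M1_B)$ is optimal.*

PROOF. The Itô–Tanaka and occupation time formulas justify Itô's formula for $V$. Apply it to $e^{-\gamma t}V(R_t)$ up to $t\wedge\tau\wedge\tau_n$, take expectations, and let first $t$ and then $n$ tend to infinity. By (2.3), $\Delta\ge0$ for admissible controls. Proposition 2.1 and monotone convergence give
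$$V(x)=J_x(\pi)+E\int_0^\tau e^{-\gamma t}\Delta(R_t,a_t,c_t)\,dt .$$
A Borel maximizer exists by the measurable maximum theorem, and $\Delta=0$ under the stated feedback. □

**3. A solution to the HJB equation.** Equation (2.3) is equivalent to $V''=f(x,V,V')$, where
$$f(x,w,p)=\min_{a\in A}\frac{2}{\sigma^2(x,a)}\big[\gamma w-\mu(x,a)p-M(x)(1-p)^+\big].$$
This function is Lipschitz in $(w,p)$, locally uniformly in $x$. Hence initial value problems have unique global solutions, which depend continuously on the data.

Call a continuous function $w$ a *subsolution* if $w'$ is locally of bounded variation and $w''\ge f(x,w,w')\,dx$ as measures. Reversing the inequality defines a *supersolution*. The function
$$F(x,w,p)=\gamma w-m(x)p-M(x)(1-p)^+\tag{3.1}$$
does not involve the volatility, and provides both:

* A convex $w$ with $F(x,w,w')\le0$ a.e. is a subsolution. To see this, use an activity maximizing $\mu$ in the definition of $f$.
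* A concave nondecreasing $w$ with $F(x,w,w')\ge0$ a.e. is a supersolution, because $\mu w'\le mw'$ for every activity.

In particular, $0$ is a subsolution and $\bar w$ is a supersolution.

LEMMA 3.1. *Let $D$ be a subsolution minus a supersolution on an interval, with $D(x_0)>0$. If $D'(x_0+)\ge0$, then $D'>0$ throughout the interval to the right of $x_0$. If $D'(x_0-)\le0$, then $D'<0$ throughout the interval to the left of $x_0$.*

PROOF. On a compact interval where $D>0$, we have $D''\ge(qD-C|D'|)\,dx$ for some constants $q,C>0$. With $b=-C\operatorname{sgn}D'$, the function $e^{-\int b}D'$ is therefore strictly increasing. In the first case $D'$ becomes positive, so $D$ remains positive and the argument continues through the interval. The second case is symmetric. □

Consider a solution with $0\le V(x_0)\le\bar w(x_0)$. Call it *high* if $V>\bar w$ somewhere to the right of $x_0$, and *low* if $V<0$ somewhere to the right of $x_0$. For a high solution there is a point where $V-\bar w$ and its derivative are both positive. By Lemma 3.1 it stays above $\bar w$ from there on. Likewise, a low solution is eventually negative. Thus no solution is both high and low.

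THEOREM 3.2. *The function $v$ solves (2.3), and $0\le v\le\bar w$. If $V_k$ is the solution with $V_k(0)=0$ and $V_k'(0)=k$, then $V_k$ is eventually negative for every $k<v'(0)$.*

PROOF. For $k>k'$, Lemma 3.1 shows that $D=V_k-V_{k'}$ is increasing. On $[0,1]$ we have $D''\ge-CD'$, so $D(1)\ge e^{-C}(k-k')$. Thus $V_k$ is high for large $k$, and it is clearly low for $k<0$.

The two corresponding sets of values of $k$ are open and disjoint, so some $V_k$ is neither high nor low. By Theorem 2.2, any such $V_k$ equals $v$. If $k<v'(0)$, then $V_k<v$ on $(0,\infty)$. Hence $V_k$ is not high and differs from $v$, so it is low. □

The dividend policy is determined by the monotonicity of
$$u(x)=\gamma\,(v(x)-x).$$

PROPOSITION 3.3. (i) *There are arbitrarily large $x$ with $v'(x)<1$.*

(ii) *At a local maximum $t>0$ of $u$, we have $\gamma v(t)\le m(t)$. At a local minimum $t>0$, we have $\gamma v(t)\ge m(t)$.*

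PROOF. (i) Suppose $v'\ge1$ on $[l,\infty)$. Start at $x>l$, use $a^*$, and pay nothing. Then $\Delta=0$ until $l$ is reached. Itô's formula and Proposition 2.1 give $v(x)\le v(l)$, a contradiction.

(ii) Suppose $t$ is a local maximum and $\gamma v(t)>m(t)$. For small $\varepsilon>0$, the line $e(x)=v(t)-\varepsilon+x-t$ satisfies $\gamma e>m$ on a right neighborhood of $t$, so it is a supersolution there. Lemma 3.1, applied to $v-e$, gives $u'>0$ just to the right of $t$. This is impossible. At a minimum, argue in the same way with $e-v$, where $e(x)=v(t)+\varepsilon+x-t$. □

3.1. *Case of reserve-independent data.* Suppose $\mu,\sigma,M$ do not depend on $x$, and take $\bar M=M$. Define
$$h(y)=\max_a\{\mu(a)-\tfrac12\sigma^2(a)y\},\qquad Y(z)=\max_a\frac{2(\mu(a)-z)}{\sigma^2(a)} .$$
These are mutually inverse decreasing bijections of $\mathbb R$. The equation $h(\theta)+\gamma/\theta=M$ has exactly one positive root. Solving the equation for each activity separately gives
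$$\theta=\max_a\frac{\mu(a)-M+\sqrt{(\mu(a)-M)^2+2\gamma\sigma^2(a)}}{\sigma^2(a)} .$$
Put $z_*=h(\theta)=M-\gamma/\theta$. Define the increasing function $z(x)$, which does not depend on $M$, and the number $x_1$ by
$$x=\int_0^{z(x)}\frac{dt}{\gamma+tY(t)},\qquad x_1=\int_0^{z_*^+}\frac{dt}{\gamma+tY(t)} .$$
If $z_*>0$, then $Y\ge\theta>0$ on $[0,z_*]$. Thus $x_1$ is finite.

THEOREM 3.4. *The optimal return function is concave, twice continuously differentiable, and given by*
$$v(x)=\begin{cases}\dfrac{z(x)}{\gamma}\exp\displaystyle\int_x^{x_1}Y(z(t))\,dt,&0\le x<x_1,\\[3mm] \dfrac M\gamma-\min\Big\{\dfrac1\theta,\dfrac M\gamma\Big\}e^{-\theta(x-x_1)},&x\ge x_1.\end{cases}\tag{3.2}$$
*The threshold $x_1$ is optimal, and it is positive if and only if $MY(0)>\gamma$. Moreover,*
$$y(x):=-v''(x)/v'(x)=\max\{\theta,Y(z(x))\}.\tag{3.3}$$

PROOF. Let $V$ be the right-hand side of (3.2). On $[0,x_1)$, the identity $z'=\gamma+zY(z)$ gives
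$$V'=\exp\int_x^{x_1}Y(z(t))\,dt>1,\qquad V''=-Y(z)V',\qquad\gamma V=zV' .$$
The left-hand side of (2.3) is therefore $V'\,[h(Y(z))-z]=0$.

On $[x_1,\infty)$ we have $0<V'\le1$, $V''=-\theta V'$ and $M-\gamma V=\gamma V'/\theta$. The left-hand side of (2.3) is $V'\,[h(\theta)-M+\gamma/\theta]=0$.

If $x_1>0$, both expressions give $(V,V',V'')=(z_*/\gamma,1,-\theta)$ at $x_1$. In all cases $V(0)=0$ and $V$ is bounded, so Theorem 2.2 applies. Finally, $z_*>0$ is equivalent to $\theta<Y(0)$. Since $h(Y(0))=0$, this is equivalent to $MY(0)>\gamma$. □

For the model of [3], the maximizer in $h(y)$, $y>0$, is the projection of $\mu_0/(\sigma_0^2y)$ onto $[\alpha,\beta]$. The cases distinguished there correspond to the positions of this number at $y=\theta$ and $y=Y(0)$, together with the sign of $z_*$.

**4. Optimal policies.** We say that a model is *of threshold type* if there is $b\in[0,\infty)$ such that, for every initial reserve, some optimal policy has $c_t=M(R_t)1_{\{R_t\ge b\}}$. This fails if and only if
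$$v'(\xi)<1<v'(\xi')\quad\text{for some }0<\xi<\xi'.\tag{4.1}$$
Indeed, if (4.1) is false, then $b=\inf\{v'<1\}$ works by Theorem 2.2 and Proposition 3.3(i). If (4.1) is true, every $b$ satisfies $b>\xi$ or $b<\xi'$. Starting from $\xi$ or $\xi'$, respectively, makes $\Delta>0$ for a positive time.

Define
$$g(x)=\min\{m^+(x),\bar M\}-\gamma x .$$
Let $N$, the number of *valleys* of $g$, be the supremum of those $n\ge 0$ for which there are points $0\le t_0<l_1<t_1<\dots<l_n<t_n$ with $g(l_i)<\min\{g(t_{i-1}),g(t_i)\}$. Thus $N=0$ means that $g$ is quasi-concave. This holds, for example, if $m(x)-\gamma x$ is nonincreasing, as in [3] and [6].

THEOREM 4.1. *If $N<\infty$, there is an optimal feedback $(a^*,M1_B)$ in which $B$ is a union of at most $N+1$ intervals, one of them unbounded. In particular, if $N=0$, the model is of threshold type.*

PROOF. Suppose $0<\xi_1<\xi_1'<\dots<\xi_n<\xi_n'$ and $u'(\xi_i)<0<u'(\xi_i')$. By Proposition 3.3(i), there is $l_{n+1}>\xi_n'$ with $u'(l_{n+1})<0$. Put $l_0=0$. For $1\le i\le n$, let $l_i$ minimize $u$ on $[\xi_i,\xi_i']$. For $0\le i\le n$, let $t_i$ maximize $u$ on $[l_i,l_{i+1}]$.

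Then $u(l_i)<\min\{u(t_{i-1}),u(t_i)\}$ for $1\le i\le n$, and all these extrema are interior, except possibly $t_0=0$. Proposition 3.3(ii) and $0\le\gamma v\le\bar M$ give
$$g(l_i)\le u(l_i),\qquad g(t_i)\ge u(t_i).$$
The second inequality also holds if $t_0=0$, because $g(0)\ge0=u(0)$. Hence $n\le N$.

It follows that $(0,\infty)$ splits into at most $2N+2$ intervals on which $v'\ge1$ and $v'\le1$ alternately, the first being possibly empty. The last is of the second kind by Proposition 3.3(i). Take $B$ to be the union of those of the second kind, and apply Theorem 2.2. □

For a prescribed bound $M$, a valley need not produce an extra band under any volatility. To decide when it can, we introduce three functions of $l>0$ that depend on $m$, $M$ and $\gamma$ alone.

* $\phi(l)$ is the supremum of $\gamma w(l)$ over continuous convex $w$ on $[0,l]$ with $w(0)\le0$, $w'\le1$ and $\gamma w\le mw'+M(1-w')$ a.e.
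* $\Phi(l)$ is the infimum of $\gamma w(l)$ over continuous concave $w\ge0$ on $[l,\infty)$ with $w'\le1$ and $\gamma w\ge mw'+M(1-w')$ a.e.
* $\Psi(l)=\gamma l+\sup_{0\le x<l}\,(m(x)-\gamma x)^+$.

The competitors for $\phi$ are subsolutions. Those for $\Phi$ are nondecreasing, and hence are supersolutions. The competitors $0$ and $\bar w$ show that $\phi\ge0$ and $\Phi\le\gamma\bar w$.

THEOREM 4.2. *Fix $m$ and $M$ as in (A1) and (A2). Every model with best profit rate $m$ and dividend bound $M$ is of threshold type if and only if*
$$\max\{m(l),\phi(l)\}\ \ge\ \min\{\Psi(l),\Phi(l)\}\tag{4.2}$$
*for all $l>0$. It suffices to check (4.2) on a dense set.*

*If (4.2) fails, there is a counterexample with a single activity, drift $m$, and a positive $C^\infty$ volatility that is constant for large $x$.*

PROOF. *Step 1: sufficiency.* If (4.1) holds, then $u$ has a local minimum $l>0$ and takes values greater than $u(l)$ on both sides of $l$. We claim that at every such point
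$$\max\{m(l),\phi(l)\}\le\gamma v(l)<\min\{\Psi(l),\Phi(l)\},\tag{4.3}$$
so that (4.2) fails.

The inequality $m(l)\le\gamma v(l)$ is Proposition 3.3(ii).

Let $w$ compete for $\phi(l)$, and suppose $w(l)>v(l)$. Since $w'(l-)\le1=v'(l)$, Lemma 3.1 shows that $w-v$ is decreasing on $(0,l)$. Then $w(0)>0$, a contradiction. Thus $\phi(l)\le\gamma v(l)$.

Let $t$ maximize $u$ on $[0,l]$. Then $t<l$, and $u(l)<u(t)\le(m(t)-\gamma t)^+$ by Proposition 3.3(ii) and $u(0)=0$. Thus $\gamma v(l)<\Psi(l)$.

By Proposition 3.3(i), $u$ has a local maximum $r>l$ with $u(r)>u(l)$. Let $w$ compete for $\Phi(l)$, and suppose $v(r)>w(r)$. Since $v'(r)=1\ge w'(r+)$, Lemma 3.1 gives a point $r'>r$ where $v-w$ and its right derivative are both positive. The same is then true of $V_k-w$ for $k$ slightly below $v'(0)$. By Lemma 3.1, $V_k>w\ge0$ on $[r',\infty)$, contrary to Theorem 3.2. Hence $v(r)\le w(r)\le w(l)+r-l$. This gives $\Phi(l)\ge u(r)+\gamma l>\gamma v(l)$, and proves (4.3).

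*Step 2: the volatility as an unknown.* Suppose (4.2) fails at $l$. Choose a line $e(x)=x+\kappa/\gamma$ with
$$\max\{m(l),\phi(l)\}<\gamma e(l)<\min\{\Psi(l),\Phi(l)\}.$$
There is $\varepsilon>0$ such that $0<e<\bar w$ and $\gamma e-m\ge\varepsilon$ on $[l,l+\varepsilon]$. Fix any $l'\in(l,l+\varepsilon)$. For a bounded Borel function $s\ge0$, let $V^s$ solve
$$V''=s(x)F(x,V,V'),\qquad V(l')=e(l'),\quad V'(l')=1.\tag{4.4}$$
When $s>0$, this is the HJB equation for one activity with drift $m$ and volatility $\sqrt{2/s}$. Note that $V^0=e$.

By Gronwall's inequality, convergence of $s$ in $L^1_{\rm loc}$ implies locally uniform convergence of $V^s$ and its derivative. Also, $V^s$ on either side of $l'$ depends only on $s$ on that side. We construct four functions $s_i\ge0$ with bounded support.

(a) *There is $s_1$, supported in $[0,l]$, with $V^{s_1}(0)>0$.* For $\lambda>0$, solve
$$w_\lambda''=\lambda F^+(x,w_\lambda,w_\lambda')\ \text{ on }[0,l],\qquad w_\lambda(l)=e(l),\quad w_\lambda'(l)=1.$$
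This is $V^s$ for $s=\lambda1_{\{x<l,\ F(x,w_\lambda,w_\lambda')>0\}}$.

Suppose $w_\lambda(0)\le0$ for all $\lambda$. Convexity gives $e(x)\le w_\lambda(x)\le xe(l)/l$, and the slopes are uniformly bounded on each $[\delta,l]$, $\delta>0$. Along a sequence $\lambda\to\infty$, the functions converge on $(0,l]$ to a convex $w$, and their derivatives converge a.e. Moreover,
$$\int_\delta^lF^+(x,w_\lambda,w_\lambda')\,dx=\frac{1-w_\lambda'(\delta)}{\lambda}\to0 .$$
By Fatou's lemma, $F(x,w,w')\le0$ a.e. With $w(0):=w(0+)\le0$, the function $w$ competes for $\phi(l)$. This contradicts $\gamma e(l)>\phi(l)$.

(b) *There is $s_2$, supported in $[0,l]$, with $V^{s_2}(0)<0$.* If $\kappa<0$, take $s_2=0$. Otherwise, $\gamma e(l)<\Psi(l)$ and right-continuity give an interval $[t,t+\delta]\subset[0,l)$ on which $m\ge\gamma e+\delta>0$. Take $s_2=\lambda1_{[t,t+\delta]}$.

As $x$ decreases from $t+\delta$ to $t$, the inequalities $V\le e$ and $V'\ge1$ persist, since they imply $V''\le-\lambda\delta$. Therefore $V(0)\le V(t)\le e(t)-\lambda\delta^3/2$, which is negative for large $\lambda$.

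(c) *There is $s_3$, supported in $[l',\infty)$, such that $V^{s_3}$ is negative somewhere to the right of $l'$.* Solve $w_\lambda''=-\lambda F^-(x,w_\lambda,w_\lambda')$ on $[l,\infty)$, where $F^-=\max\{-F,0\}$, with the same data at $l$ as in (a). This function equals $e$ on $[l,l+\varepsilon]$, so it is again of the form $V^s$.

Suppose all the $w_\lambda$ are nonnegative. They are concave, so their slopes lie in $[0,1]$. The limiting argument of (a) then yields a competitor for $\Phi(l)$ with $w(l)=e(l)$, a contradiction. Hence some $w_\lambda$ takes a negative value. Set the corresponding $s$ to zero beyond that point.

(d) *There is $s_4$, supported in $[l',\infty)$, such that $V^{s_4}>\bar w$ somewhere to the right of $l'$.* Take $s_4=1_{[l',l'+\delta]}$ with $\delta$ small. Along the solution $F>0$ on this interval. Afterwards the solution is linear with slope greater than one.

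*Step 3: necessity.* The four properties survive small perturbations in $L^1_{\rm loc}$. We may therefore assume $s_1,s_2\in C_c^\infty(0,l')$ and $s_3,s_4\in C_c^\infty(l',\infty)$, all nonnegative. The properties also hold for $s_i+\eta$ when $\eta>0$ is a small constant. Consider
$$s=\eta+(1-\lambda_1)s_1+\lambda_1s_2+(1-\lambda_2)s_3+\lambda_2s_4,\qquad\lambda_1,\lambda_2\in[0,1].$$
The intermediate value theorem gives $\lambda_1$ with $V^s(0)=0$.

To the right of $l'$, the solution is low for $\lambda_2=0$ and high for $\lambda_2=1$. These two conditions are open and mutually exclusive. Hence some $\lambda_2$ gives $0\le V^s\le\bar w$ on $[l',\infty)$.

By Theorem 2.2, this $V^s$ is the optimal return function for the volatility $\sqrt{2/s}$. Near $l'$ we have $F(x,V^s,(V^s)')>0$, so $v''>0$ there. Since $v'(l')=1$, condition (4.1) holds.

Finally, $l'$ is a strict local minimum of $u$, so Step 1 shows that (4.2) fails at $l'$. As $l'\in(l,l+\varepsilon)$ was arbitrary, failure at one point implies failure on an interval. □

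A right-continuous function has at most countably many discontinuities. It is therefore enough to check (4.2) at the continuity points of $m$.

4.1. *Case of a constant bound.* Here the criterion can be evaluated explicitly.

COROLLARY 4.3. *Let $M$ be constant. Then*
$$\Phi(l)=\sup_{x\ge l}\big\{\min\{m^+(x),M\}-\gamma(x-l)\big\},$$
*so (4.2) holds whenever $m(l)\ge M$. If $m$ is continuous at $l$ and $m(l)<M$, then $\phi(l)$ may be replaced in (4.2) by*
$$L(l)=M\Big(1-\exp\Big(-\int_0^l\frac{\gamma\,dx}{\chi(x)}\Big)\Big),\qquad\chi(x)=\sup_{x\le t\le l}\{M-m(t)+\gamma(t-x)\}.$$

PROOF. Let $S$ be the supremum in the formula for $\Phi$. A competitor for $\Phi(l)$ has $0\le w'\le1$. Hence $\gamma w\ge\min\{m^+,M\}$ a.e., and then everywhere by right-continuity. Since $w(l)\ge w(x)-(x-l)$, we get $\Phi(l)\ge S$. Equality is attained by $\gamma w(x)=\min\{S+\gamma(x-l),M\}$.

Next let $w$ compete for $\phi(l)$, with $w(l)>0$. Then $w'(l-)>0$, and the constraint $M-\gamma w\ge(M-m)w'$ gives $\gamma w(l)<M$. By convexity, $\gamma w<M$ on $[0,l]$.

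Fix $x$ with $w'(x)>0$. For $t\in[x,l]$,
$$M-\gamma w(t)\ge(M-m(t))\,w'(x).$$
This is trivial if $m(t)\ge M$. Otherwise it follows from the constraint and $w'(t)\ge w'(x)$, first for a.e. $t$, and then for all $t$ by the continuity properties of $m$. Adding $\gamma w(t)-\gamma w(x)\ge\gamma(t-x)w'(x)$ gives
$$M-\gamma w(x)\ge\chi(x)w'(x).$$
This also holds when $w'(x)\le0$. Integration yields $\gamma w(l)\le L(l)$, so $\phi(l)\le L(l)$.

Conversely, suppose $L(l)>m(l)$, and put $\gamma w(x)=M(1-\exp(-\int_0^x\gamma/\chi))$. Then $M-\gamma w=\chi w'\ge(M-m)w'$. Because $\chi(x)+\gamma x$ is nonincreasing, the function $\log w'=\log M-\int_0^x\gamma/\chi-\log\chi$ is nondecreasing. Also $w'(l-)=(M-L(l))/(M-m(l))<1$. Thus $w$ competes, and $\phi(l)=L(l)$. □

EXAMPLE 4.4. Let $M$ be constant, with $m=m_1$ on $[0,d)$ and $m=m_2$ on $[d,\infty)$. This is the drift studied in [5]. Since $N\le1$, two bands suffice for every family of activities with this best profit rate. Some volatility makes all thresholds suboptimal if and only if
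$$m_1<M\quad\text{and}\quad m_2>\max\Big\{m_1,\ \frac{M\gamma d}{M-m_1+\gamma d}\Big\}.\tag{4.5}$$

Indeed, (4.2) holds for $l>d$, and also for $l<d$ if $m_1\ge M$. In the remaining case, $L(l)=M\gamma l/(M-m_1+\gamma l)$ and $\max\{m_1,L(l)\}<\gamma l+m_1^+=\Psi(l)$. Failure of (4.2) then means
$$\max\{m_1,L(l)\}-\gamma l<\min\{m_2^+,M\}-\gamma d.$$
The left-hand side is nonincreasing in $l$, and letting $l\uparrow d$ gives (4.5).

4.2. *Case of an unspecified bound.* Theorem 4.1 is sharp in two senses.

COROLLARY 4.5. *Fix $m$ and $\bar M$. All models with best profit rate $m$ and a dividend bound $M\le\bar M$ are of threshold type if and only if $g$ is quasi-concave.*

PROOF. Sufficiency is Theorem 4.1. For necessity, let $t<l<r$ satisfy $g(l)<\min\{g(t),g(r)\}$. Moving $l$ slightly to the right, we may assume that $m$ is continuous at $l$. The inequality $g(l)<g(r)$ forces $m(l)<\bar M$ and $m(r)>0$.

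Take $M=M_1$ on $[0,l]$ and $M=\min\{m(r),\bar M\}$ on $(l,\infty)$, where $M_1>0$ is small. As in Corollary 4.3, $\Phi(l)\ge g(r)+\gamma l$. Also $\Psi(l)\ge g(t)+\gamma l$.

A competitor for $\phi(l)$ with $w(l)>0$ has $0<w'\le1$ near $l$, so $\gamma w(l)\le\max\{m(l),M_1\}$. The left-hand side of (4.2) is thus at most $g(l)+\gamma l+M_1$. Hence (4.2) fails for small $M_1$. □

PROPOSITION 4.6. *For every $n\ge1$, there is a model with $N=n$ in which $n+1$ bands are necessary.*

PROOF. Let $m(x)=\gamma x+2+\cos x$ on $[0,2\pi n]$, and let $m$ be constant afterwards. Take a constant $M=\bar M>\sup m$. Then $N=n$.

Use (4.4) with $e(x)=x+2/\gamma$ and $l'=\pi$, so that $F(x,e,1)=-\cos x$ on $[0,2\pi n]$. We may take $s_1=s_4=0$. Construction (b) gives $s_2$ supported in $[0,1]$. At $r=2\pi n-\frac12$ we have $\gamma e(r)<m(r)\le\Phi(r)$, so the argument of (c), started at $r$, gives $s_3$ supported in $[r,\infty)$.

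Step 3 now produces, for every small $\eta$, a model with $s=\eta$ on $[1,2\pi n-1]$. On that interval, integration of (4.4) gives
$$v'(x)-1=-\eta\sin x+O(\eta^2).$$
This changes sign from negative to positive at least $n$ times. Proposition 3.3(i) supplies one further payment band. □

4.3. *Case of reserve-independent data.* In the setting of Section 3.1, let $A(y)$ be the set of maximizers in $h(y)$. Fix a Borel selection $\hat a(y)\in A(y)$, and put
$$I=[\theta,\max\{\theta,Y(0)\}].$$

COROLLARY 4.7. (i) *The activity $\hat a(y(x))$, with $y$ given by (3.3), is optimal. Its profit and its risk are nondecreasing in both $x$ and $M$.*

(ii) *Almost everywhere before bankruptcy, every optimal policy uses only activities in $\bigcup_{y\in I}A(y)$.*

(iii) *Restricting the company to a nonempty closed subset $A'\subset A$ leaves $v$ unchanged if and only if $A'$ meets $A(y)$ for every $y\in I$.*

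PROOF. The maximizers in (2.3) at $x$ form the set $A(y(x))$, and the range of $y$ is $I$. Theorem 2.2 gives (ii) and the optimality in (i).

Let $y_1>y_2>0$ and $a_i\in A(y_i)$. The two optimality inequalities give
$$\tfrac12y_2\big(\sigma^2(a_2)-\sigma^2(a_1)\big)\le\mu(a_2)-\mu(a_1)\le\tfrac12y_1\big(\sigma^2(a_2)-\sigma^2(a_1)\big).$$
Hence $\sigma(a_2)\ge\sigma(a_1)$ and $\mu(a_2)\ge\mu(a_1)$. By (3.3), $y(x)$ is nonincreasing in $x$. It is nonincreasing in $M$ because $\theta$ is. This proves (i).

By Theorems 2.2 and 3.2, $v$ is unchanged exactly when it solves the HJB equation for $A'$. By continuity, this means that the maximum defining $h$ is attained in $A'$ for every $y\in I$. □

Table 1 collects the results on the dividend policy.

TABLE 1

| Data prescribed | A threshold is optimal for all remaining data | Reference |
|---|---|---|
| Reserve-independent activities | Always; explicit if $M$ is constant | Theorems 3.4, 4.1 |
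| $m$ and $\bar M$ | Iff $g$ is quasi-concave | Corollary 4.5 |
| $m$ and $M(\cdot)$ | Iff (4.2) holds | Theorem 4.2 |
| Two-regime $m$, constant $M$ | Iff (4.5) fails | Example 4.4 |

**5. Economic interpretation and conclusions.** The quantity $m(x)-\gamma x$ is the best profit rate, net of the cost of holding the reserve. A company may suspend dividends as it becomes richer only if the truncated version $g$ of this quantity falls and then rises again. An irregular dividend bound cannot by itself cause such a suspension.

When a valley is present, the bound does matter. A suspension beginning at $l$ requires $\gamma v(l)$ to lie between the two sides of (4.2), and every level strictly between them is realized, just to the right of $l$, by some volatility. In Example 4.4 with $m_1^+<m_2<\gamma d$, a second band is possible for $M$ slightly above $m_1^+$ and impossible for large $M$. A generous bound lets the shareholders withdraw the reserve quickly, which makes it unprofitable to save toward the better regime.

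With reserve-independent data, the redundancy observed in [3] has a simple geometric description. Plot the activities in the plane with coordinates $(\sigma^2/2,\mu)$. The useful ones are those touched by an upper supporting line with slope in $I$. For $MY(0)>\gamma$, the cautious end of this range is fixed by the activities alone, while the aggressive end moves outward as $M$ grows.

The results assume positive volatility, which corresponds to $\alpha>0$ in [3]. When (4.2) fails, a particular volatility may still admit an optimal threshold, and this is decided by (4.1). For a prescribed pair $(m,M)$, Theorem 4.2 determines whether a second band can occur. We have not determined the exact maximal number of bands for each such pair, beyond the bound $N+1$.
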